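# Reputation Makes Competing Bandits Learn Optimally

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two firms run bandit algorithms and compete for users, who choose between them by their recent ratings. This model was previously studied only by simulation. We analyze it with no restriction on the algorithms. Against any rival, the number of users a firm loses equals its regret up to constants. Hence every Nash equilibrium has regret within a constant factor of the optimum, up to an additive constant, even if users always pick the better-rated firm. In symmetric markets with a finitely supported prior, we prove that in every equilibrium each firm attains the exact Lai–Robbins constant, so the price of anarchy tends to 1. Very long rating windows or shared data can destroy the incentive to explore. We also analyze the exact-signal model posed as an open problem by Mansour, Slivkins and Wu.

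## 1. Introduction

Does competition for users make firms adopt good exploration algorithms? Mansour, Slivkins and Wu [MSW] asked this for two firms that face the same bandit problem and learn only from the users they attract.

### What was known

In [MSW], users see nothing about past performance. If they always choose the firm with the higher Bayesian expected reward (the *HardMax* rule), both firms use the greedy algorithm in equilibrium, and regret can be linear. Under two noisier rules, *HardMax&Random* and *SoftMax*, a better algorithm is adopted. However, these positive equilibrium results require a finite menu in which one algorithm dominates the rest. The authors call it "a major open question whether one can incorporate signals about other agents' rewards and obtain a tractable model."

Aridor, Liu, Slivkins and Wu [ALSW] introduced such signals. In their *reputation model*, users compare the averages of each firm's last $M$ rewards. Their simulations of three algorithms show a "death spiral" under HardMax: an exploring firm loses its users and stops learning. The combined 2025 journal paper [AMSW] concludes that stark competition discourages exploration. It says that the reputation model "does not appear analytically tractable." I know of no earlier bound on equilibrium regret in this model.

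Other models also give mostly negative answers. Competition reduces exploration in [BP] and [CMNS]. When users commit to one platform in advance, equilibrium utility can be as low as that of a user learning alone [JJH]. Sliding-window reviews of a single seller are analyzed in [BDL].

### What is new

For a fixed rating window and a long horizon, the answer in the reputation model is positive under all three choice rules.

1. Every best response, to any rival, has near-optimal regret (Theorem 1 and Corollary 2).
2. In symmetric markets with finitely supported priors, every equilibrium is asymptotically optimal, including the leading constant. This constant depends on neither the choice rule nor the window (Theorem 3). So the inverted-U relationship between choice intensity and algorithm quality, found in [MSW], disappears at leading order.
3. Long windows and shared data can each cause linear regret (Theorem 4).
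4. In the exact-signal model proposed in [MSW], equilibria learn under the two noisy rules and can fail under HardMax (Theorem 5).

The death spiral ends because a firm without users keeps its score, while the leader's score keeps fluctuating. Eventually the leader has a bad streak. The main work is to turn this into an exchange rate between regret and market share, with an additive error that does not grow with the horizon.

## 2. Model and results

**Bandits.** There are $K$ arms. An unobserved instance $\mu\in[0,1]^K$ is drawn from a prior $\mathcal P$. Arm $a$ gives independent Bernoulli$(\mu_a)$ rewards. Put $\theta=\max_a\mu_a$ and $\Delta_a=\theta-\mu_a$.

An *algorithm* is any randomized rule that chooses the next arm from its own past arms and rewards. It may depend on the prior, the horizon and all other parameters of the game.

**The market.** Firms 1 and 2 commit to algorithms $A$ and $B$. The *window* $w^i\in\{0,1\}^M$ of firm $i$ holds its last $M$ rewards. Initial windows are fixed and arbitrary. Write $|w|$ for the number of ones (the *score*), $\mathbf 0$ for the zero window, and $wb$ for the window after a new reward $b$.

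In each of $T$ rounds, a new user picks firm 1 with probability $f(|w^1|-|w^2|)$, and otherwise picks firm 2. Only the chosen firm pulls an arm, sees a reward and updates its window. We assume only that $f$ is nondecreasing and
$$\gamma:=\min\{f(1)-f(0),\ f(0)-f(-1)\}>0 .$$
This covers:

- HardMax, where $f=0$ on negative and $f=1$ on positive arguments, with any tie-breaking probability in $(0,1)$;
- HardMax&Random, which mixes HardMax with uniform choice;
- SoftMax rules, such as the *logit* rule $f(d)=1/(1+e^{-\beta d/M})$ with $\beta>0$.

The assumption is unchanged if the firms are exchanged.

**Payoffs and regret.** Let $N_i(A,B;\mu)$ be the expected number of users of firm $i$. Let $\mathrm{Reg}_i(A,B;\mu)$ be the expected sum of $\Delta_a$ over its pulls, and let $\mathrm{Reg}=\mathrm{Reg}_1+\mathrm{Reg}_2$. Let $R_A(n;\mu)$ be the regret of $A$ run alone for $n$ steps. Omitting $\mu$ means averaging over the prior.

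Firm $i$ maximizes $N_i(A,B)$. An $\varepsilon$-best response comes within $\varepsilon$ users of the maximum, and an $\varepsilon$-equilibrium is a pair of mutual $\varepsilon$-best responses. Nash equilibria exist, because algorithms are exactly the mixtures of finitely many deterministic ones.

The benchmark is $\mathrm{OPT}(T)=\min_A R_A(T)$, the regret of a benevolent monopolist. The market as a whole is a bandit algorithm, so $\mathrm{Reg}(A,B)\ge \mathrm{OPT}(T)$.

Given $\mu$, we may draw the two firms' *trajectories* of arms and rewards independently in advance. The market then reads an initial segment of each. In particular, $\mathrm{Reg}_1(A,B;\mu)\le R_A(T;\mu)$.

Let $O$ be the oracle that always pulls a best arm. It is used only for comparison.

**Theorem 1 (lost users are proportional to regret).** Let $\theta\le 1-\eta$ with $\eta>0$. Put
$$\rho=(\gamma\eta)^{2M},\qquad c=\gamma^2\rho^2,\qquad C=2M/\rho .$$
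For all $T$, $A$ and $B$,
$$c\,\big(\mathrm{Reg}_1(A,B;\mu)-4M\big)^+\ \le\ N_1(O,B;\mu)-N_1(A,B;\mu)\ \le\ C\,\mathrm{Reg}_1(A,B;\mu).$$
For the logit rule this holds for every $\mu$, with $c=\beta e^{-2\beta}/4$ and $C=\beta e^{2\beta}/2$.

**Corollary 2.** Suppose $\theta\le1-\eta$ almost surely, or the rule is logit. If $A$ is an $\varepsilon$-best response to any $B$ within any class $\mathcal A$ of algorithms, then
$$\mathrm{Reg}_1(A,B)\le \frac Cc\inf_{A'\in\mathcal A}R_{A'}(T)+\frac\varepsilon c+4M .$$
In particular, every Nash equilibrium satisfies
$$\mathrm{OPT}(T)\le \mathrm{Reg}(A,B)\le \frac{2C}{c}\,\mathrm{OPT}(T)+8M .$$
If we assume only that $\theta<1$ almost surely, equilibrium regret is $o(T)$.

For logit users the factor is $4e^{4\beta}$, for every prior, every number of arms and every window. Recall that $\mathrm{OPT}(T)=O(\sqrt{KT})$ for every prior [AB], and that UCB1 has regret $O(\log T)$ on each fixed instance [ACF].

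Call the market *symmetric* if $f(d)+f(-d)=1$ and the initial windows are equal. For the next theorem, let $\mathcal P$ have finite support $\Theta\subset(0,1)^K$, and let each $\mu\in\Theta$ have a unique best arm $a^*(\mu)$. Arms may be correlated.

Call $\nu\in\Theta$ *confusing* for $\mu$ if $a^*(\nu)\ne a^*(\mu)$ and $\nu_{a^*(\mu)}=\mu_{a^*(\mu)}$. With $\mathrm{kl}$ the Bernoulli relative entropy, the classical regret constant [LR, ATA, GL] is
$$\lambda(\mu)=\min\Big\{\sum_{a\ne a^*(\mu)}z_a\Delta_a\ :\ z\ge0,\ \sum_{a\ne a^*(\mu)}z_a\,\mathrm{kl}(\mu_a,\nu_a)\ge1\text{ for all confusing }\nu\Big\}.$$
Let $\bar\lambda$ be its prior mean.

**Theorem 3 (every equilibrium is asymptotically optimal).** Fix such a prior and a symmetric market. As $T\to\infty$, uniformly over Nash equilibria $(A,B)$,
$$\mathrm{Reg}_i(A,B;\mu)=(\lambda(\mu)+o(1))\log T\qquad(i=1,2,\ \mu\in\Theta).$$
Moreover,
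$$\mathrm{OPT}(T)=(\bar\lambda+o(1))\log T,\qquad \min_{A',B'}\mathrm{Reg}(A',B')=(2\bar\lambda+o(1))\log T .$$

Thus, if $\bar\lambda>0$, the ratio of the worst equilibrium regret to that of the best pair of algorithms tends to **1**. The ratio to the benevolent monopolist tends to **2**, because each firm must learn separately.

Our counterexamples use the two-arm prior $\mathcal P_q$, with $0<q<1/2$. Here $\mu_1=1/2$, while $\mu_2=3/4$ with probability $q$ and $\mu_2=1/4$ otherwise. The greedy algorithm never tries arm 2. By Theorem 3, equilibrium regret is nevertheless $\Theta(\log T)$ in every fixed symmetric market.

**Theorem 4 (what does stop exploration).** Take the prior $\mathcal P_q$, HardMax with fair ties, and zero initial windows.

(a) If $M\le(\log T)/25$, every $1$-equilibrium has regret $O(\sqrt T)$. If $M\ge 11\log T$, some $(2/T)$-equilibrium has regret at least $q(T-3)/4$.

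(b) Suppose instead that both firms observe the whole market history, including all arms and rewards. If $q\le 8^{-M}/(4M)$, then for every $T$, every Nash equilibrium has regret at least $q(T-M)/4$.

Part (a) shows that, under HardMax, a guarantee covering approximate equilibria must be exponential in $M$. It is also consistent with the simulations of [ALSW], whose parameters $M=100$, $T=2000$ lie in the long-window range.

## 3. Proof of Theorem 1 and Corollary 2

Fix $\mu$ with $\theta\le1-\eta$. A firm whose score is weakly highest is chosen with probability at least $\gamma$.

**Reset Lemma.** For any algorithms, conditionally on any past:

(a) Both windows are $\mathbf 0$ after $2M$ more rounds with probability at least $\rho$.

(b) A prescribed firm receives $j$ consecutive zero rewards within the next $2M+j$ rounds with probability at least $\rho(\gamma\eta)^j$.

*Proof.* In each round, with probability at least $\gamma\eta$, the user picks a specified firm with weakly highest score and gets reward 0. Unless both windows are zero, that firm's window is nonzero. A window becomes zero after at most $M$ such rewards. This proves (a). Once both windows are zero, we may specify either firm in each later round. This proves (b). ∎

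### Step 1. An exact formula for lost users

Fix $B$, extended arbitrarily beyond $T$ steps. We allow $B=O$. A *state* is a pair $(w,y)$, where $w$ is firm 1's window and $y$ is firm 2's entire history. Let $s(y)$ be firm 2's score and put $p(w,y)=f(|w|-s(y))$. Define
$$(P\phi)(w,y)=\theta\phi(w1,y)+(1-\theta)\phi(w0,y),\qquad (Q\phi)(w,y)=\mathbb E\,\phi(w,y'),$$
where $y'$ extends $y$ by one step of $B$. The operators act on different coordinates, so $PQ=QP$. This is where we use that data are private.

Let $V_n(w,y)$ be the expected number of users firm 1 gets in $n$ rounds from $(w,y)$ if it plays $O$. Then $V_0=0$ and
$$V_n=p\,(1+PV_{n-1})+(1-p)\,QV_{n-1}.$$
The difference $V_n-V_{n-1}$ is the probability that the $n$-th user picks firm 1. In particular, it is nonnegative.

Put $D_n(w,y)=V_n(w1,y)-V_n(w0,y)$. Now let firm 1 play $A$. Let $X_t$ be the state before round $t$, $i_t$ the chosen firm and $a_t$ its arm. Pulling $a_t$ rather than a best arm lowers the success probability by $\Delta_{a_t}$. Hence
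$$\mathbb E\big[V_{T-t+1}(X_t)-\mathbb 1\{i_t=1\}-V_{T-t}(X_{t+1})\big]=\mathbb E\big[\mathbb 1\{i_t=1\}\Delta_{a_t}D_{T-t}(X_t)\big].$$
Summing gives a performance-difference identity, as in [KL]:
$$N_1(O,B;\mu)-N_1(A,B;\mu)=\mathbb E\sum_{t:\,i_t=1}\Delta_{a_t}D_{T-t}(X_t).\tag{1}$$
The last $4M$ rounds contribute regret at most $4M$. So it suffices to show that, at every state,
$$0\le D_n\le C\ \text{ for all }n,\qquad D_n\ge c\ \text{ for }n\ge4M.\tag{2}$$

### Step 2. Winning a user never hurts

This needs proof, since serving a user can damage a good score. The value of winning the current user is
$$G_n=1+PV_{n-1}-QV_{n-1}.$$
The recursion for $V_n$ can be written in two ways:
$$V_n=QV_{n-1}+pG_n=1+PV_{n-1}-(1-p)G_n .$$
Apply $P$ to the first form and $Q$ to the second. Since $PQ=QP$,
$$G_{n+1}=P(pG_n)+Q\big((1-p)G_n\big),\qquad G_1=1.\tag{3}$$
Therefore $G_n\ge0$, and so $V_n\ge QV_{n-1}$.

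### Step 3. A better window never hurts

Run $O$ against $B$ from $(w,y)$, and let $(w_j,y_j)$ be the state after $j$ rounds. Keep also a *shadow window* $w'_j$. It starts at $w'$ and receives the same rewards as $w_j$, but does not influence users. Subtracting the recursions at $w$ and $w'$ gives
$$\begin{aligned}V_n(w,y)-V_n(w',y)={}&\big(p(w,y)-p(w',y)\big)G_n(w',y)\\&+p(w,y)\big(PV_{n-1}(w,y)-PV_{n-1}(w',y)\big)\\&+(1-p(w,y))\big(QV_{n-1}(w,y)-QV_{n-1}(w',y)\big).\end{aligned}$$
Iterating,
$$V_n(w,y)-V_n(w',y)=\mathbb E\sum_{j=0}^{n-1}\big(p(w_j,y_j)-p(w'_j,y_j)\big)\,G_{n-j}(w'_j,y_j).\tag{4}$$
If $w\ge w'$ coordinatewise, every term is nonnegative. Thus $V_n$ is monotone in the window, and $D_n\ge0$.

### Step 4. The upper bound

In the same run, let $J_j$ be the number of users of firm 2 in the first $j$ rounds. Since $QV_{m-1}\le V_m$ for all $m$, the process
$$Z_j=V_{n-J_j}(\mathbf 0,y_j),\qquad 0\le j\le n,$$
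is a supermartingale. Let $\tau$ be the first $j$ with $w_j=\mathbf 0$, capped at $n$. The Reset Lemma gives $\mathbb E\tau\le 2M/\rho=C$. Since $J_\tau\le\tau$,
$$V_n(w,y)\le\mathbb E\big[\tau+V_{n-\tau}(\mathbf 0,y_\tau)\big]\le C+\mathbb EZ_\tau\le C+V_n(\mathbf 0,y).$$
Together with monotonicity, this gives $D_n\le C$.

### Step 5. The lower bound

Monotonicity gives $PV_{n-1}(\mathbf 0,y)\ge V_{n-1}(\mathbf 0,y)$. With $QV_{n-1}\le V_n$, we get
$$G_n(\mathbf 0,y)\ge 1-\big(V_n(\mathbf 0,y)-V_{n-1}(\mathbf 0,y)\big).$$
The right side is the probability that the $n$-th user picks firm 2. Applying the Reset Lemma to the preceding $2M$ rounds gives
$$G_n(\mathbf 0,y)\ge\gamma\rho\qquad(n\ge2M+1).\tag{5}$$

Now use (4) with real window $w1$ and shadow $w0$. Mark the bit in which they differ. We steer the market until $|w_j|=1$ and $s(y_j)=0$. Until then, require that the user pick firm 1 if its score is strictly higher, pick firm 2 otherwise, and get reward 0. Each round complies with probability at least $\gamma\eta$.

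Along this path, firm 1 is chosen only when its score is at least 2. All bits newer than the marked bit are zero, so there is then an older 1, and the marked bit stays in the window. Thus firm 1 is chosen at most $M-1$ times. Firm 2 is chosen only when its score is positive, hence at most $M$ times.

So with probability at least $\rho$ we reach the target at some $j\le2M-1$. There $w'_j=\mathbf 0$, and the difference of probabilities in (4) is $f(1)-f(0)\ge\gamma$. If $n\ge4M$, then (5) applies to $G_{n-j}$. Hence $D_n\ge\rho\cdot\gamma\cdot\gamma\rho=c$, proving (2).

### Step 6. The logit rule

Steps 1–3 did not use $\eta$. Put $e_1=e^{-\beta|w|/M}$ and $e_2=e^{-\beta s(y)/M}$, so that $p=e_2/(e_1+e_2)$. For $H_n=G_n/(e_1+e_2)$, recursion (3) becomes
$$H_{n+1}=p\,PH_n+(1-p)\,QH_n .$$
This is an average, and $H_1\in[1/2,e^\beta/2]$. Hence $G_n\in[e^{-\beta},e^\beta]$ for all $n$.

While the marked bit is in the window, the difference of probabilities in (4) lies between $\beta e^{-\beta}/(4M)$ and $\beta/(4M)$. Afterwards it is zero. The bit stays for at least $M$ rounds, and for at most $M(1+e^\beta)$ rounds in expectation. This gives (2) with the stated logit constants. ∎

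### Proof of Corollary 2

Call the left side of (1) the *loss* of $A$. An $\varepsilon$-best response minimizes the prior mean of the loss up to $\varepsilon$. Apply the lower bound of Theorem 1 to $A$ and the upper bound to $A'$. This gives the first claim, and adding over both firms gives the second.

Suppose only that $\theta<1$ almost surely. The loss of UCB1 is at most $T$, and is $o(T)$ for almost every $\mu$. By dominated convergence its mean is $o(T)$. The same then holds for a best response. Losses are nonnegative, so for each $\eta>0$ the regret of a best response is at most $o(T)+T\Pr[\theta>1-\eta]$. Let $\eta\to0$. ∎

**Remark (head starts).** Suppose the first $T_0$ users are assigned by a fixed schedule, as with a warm start or an incumbent. Identity (1) still holds for the corresponding value function. In a scheduled round, the value of a success is an average of differences $V_n(w,y)-V_n(w',y)$, where $w\ge w'$ differ in at most one bit. These lie in $[0,C]$ by the proof above. So Theorem 1 holds with $4M+T_0$ in place of $4M$, for incumbent and entrant alike.

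## 4. Proof of Theorem 3

A unit of regret costs more users at some moments than at others. We identify the lowest possible cost, and build a challenger that explores only as much as necessary, at nearly that cost. An equilibrium algorithm cannot lose to this challenger, so it cannot incur more regret.

Write $L=\log T$ and choose $\eta$ so that $\theta\le1-\eta$ on $\Theta$. Say that a firm *errs* when it pulls a suboptimal arm. All estimates are uniform over equilibria.

By the Reset Lemma, there is $\alpha>0$ such that in $t$ rounds each firm serves at least $\alpha t$ users, except with probability exponentially small in $t$. Put $n_0=2\lfloor\alpha T/2\rfloor$. For any pair of algorithms,
$$R_B(n_0;\mu)\le\mathrm{Reg}_2(A,B;\mu)+o(1).\tag{6}$$
Fix an equilibrium $(A,B)$. It suffices to treat $B$. Since $\Theta$ is finite, (6), Corollary 2 and the UCB1 bound give
$$R_B(n_0;\mu)=O(L)\qquad(\mu\in\Theta).\tag{7}$$

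### 4.1 The statistical lower bound

We include this standard argument because our algorithms depend on $T$.

**Lemma A.** Let $n$ be of order $T$. If an algorithm has regret $R(n;\nu)=O(L)$ for all $\nu\in\Theta$, then $R(n;\mu)\ge(\lambda(\mu)-o(1))L$ for all $\mu\in\Theta$.

*Proof.* Let $\nu$ be confusing for $\mu$. Let $n_a$ count the pulls of arm $a$, and let $E=\{n_{a^*(\mu)}\le n/2\}$. By Markov's inequality, $\Pr_\mu[E]+\Pr_\nu[E^c]=O(L/T)$. The Bretagnolle–Huber inequality and the chain rule [LS, Theorem 14.2 and Lemma 15.1] give
$$\Pr\nolimits_\mu[E]+\Pr\nolimits_\nu[E^c]\ge\tfrac12\exp\Big(-\sum_a\mathbb E_\mu[n_a]\,\mathrm{kl}(\mu_a,\nu_a)\Big).$$
So the sum is at least $(1-o(1))L$, and its term for $a^*(\mu)$ is zero. Hence the vector $\mathbb E_\mu[n_a]/((1-o(1))L)$ is feasible in the definition of $\lambda(\mu)$. ∎

### 4.2 A symmetric formula for market share

Fix $\mu$. When both firms play $O$, the windows $(w,v)$ form a finite Markov chain. By the Reset Lemma, it converges geometrically to a unique stationary law. By symmetry, $p$ has mean $1/2$ under that law. So, with $V_n$ defined for the rival $O$, the limit
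$$h(w,v)=\lim_{n\to\infty}\big(V_n(w,v)-n/2\big)$$
exists. It satisfies
$$h(w,v)=-h(v,w),\qquad h=p-\tfrac12+pPh+(1-p)Qh .$$
By (2), the weight $D(w,v):=h(w1,v)-h(w0,v)$ lies in $[c,C]$.

Now run any two algorithms $A',B'$. Relative to a best arm, a pull of $a$ by firm 1 lowers the expected next value of $h$ by $\Delta_aD(w,v)$. A pull by firm 2 raises it by $\Delta_aD(v,w)$. Telescoping the bounded function $h$ gives
$$N_1(A',B';\mu)-T/2=W_2-W_1+O(1),\qquad W_i:=\mathbb E\sum_{t:\,i_t=i}\Delta_{a_t}D(w^i_t,w^{3-i}_t),\tag{8}$$
where windows are taken before round $t$.

### 4.3 The cheapest moment to explore

For the analysis, let the market run forever, with each algorithm replaced by $O$ after its $T$-th step. Consider either firm. Its *visit $n$* is the moment when its $n$-th user has chosen it but has not yet been served. Let $w_n$ and $v_n$ be its own and its rival's windows at that moment, and let $r_n$ be the ensuing reward.

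Let $\mathcal T$ denote the firm's whole trajectory, including its random choices. It determines every $w_n$. Given $\mu$, it is independent of the rival's trajectory and of the users' randomness.

Suppose the rival is $O$. While the firm waits for visit $n$, its window stays at $w_n$. So, given $\mathcal T$, the sequence $(v_n)$ is a Markov chain. Its transition from $v_{n-1}$ to $v_n$ is a stochastic matrix $S_{w_n}$ that depends only on $w_n$.

For every $v$ we have $S_{\mathbf 0}(v,\mathbf 0)\ge\gamma(\gamma\eta)^M$: the rival gets $M$ zero rewards, and then our firm is chosen. Hence $S_{\mathbf 0}$ has a unique stationary law $\pi$, and its powers converge to $\pi$.

Fix $\delta\in(0,1)$. Choose $k\ge1$ such that, for every instance in $\Theta$, every row of $S_{\mathbf 0}^k$ is within $\delta$ of $\pi$ in total variation.

For a binary word $u=u_1\dots u_\ell$, possibly empty, let $u[j]$ be the window obtained by appending $u_1,\dots,u_j$ to $\mathbf 0$. Define
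$$\omega_\mu(u)=\sum_v\big(\pi S_{u[1]}\cdots S_{u[\ell]}\big)(v)\,D(u[\ell],v),\qquad \omega^*_\mu=\inf_u\omega_\mu(u)\in[c,C].$$
The number $\omega^*_\mu$ does not depend on $\delta$ or $T$.

**Lemma B.** Let the rival be arbitrary. Condition on $\mathcal T$, and suppose that $m\ge1$, $w_{m+1}=\dots=w_{m+k}=\mathbf 0$ and $n\ge m+k$. Put $u=r_{m+k}\dots r_{n-1}$. Then
$$\big|\mathbb E[D(w_n,v_n)\mid\mathcal T]-\omega_\mu(u)\big|\le C\delta+C\Pr[\text{the rival errs between visits }m\text{ and }n\mid\mathcal T].$$

*Proof.* Couple the rival with one that switches to $O$ at visit $m$. The two markets agree until the rival errs. In the modified market, the law of $v_{m+k}$ is within $\delta$ of $\pi$, and the later transitions are $S_{u[1]},\dots,S_{u[\ell]}$. Finally, $w_n=u[\ell]$ and $0\le D\le C$. ∎

### 4.4 The challenger

For each $\mu\in\Theta$, fix an optimal vector $z(\mu)$ in the definition of $\lambda(\mu)$. Fix also a word $u_\mu$ with $\omega_\mu(u_\mu)\le\omega^*_\mu+\delta$. The *trigger* of $\mu$ is the word consisting of $M+k$ zeros followed by $u_\mu$.

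The challenger $A^*$ uses the familiar guess-and-verify design (compare [ATA, GL]). What is special is the timing of its exploration.

1. **Guess.** Pull each arm $\lceil\sqrt L\rceil$ times. Let $\hat\mu\in\Theta$ be nearest to the empirical means, and let $\hat a=a^*(\hat\mu)$. Set quotas $\kappa_a=\lceil(1+\delta)z_a(\hat\mu)L\rceil$ for $a\ne\hat a$, and $\kappa_{\hat a}=\lceil L^2\rceil$.
2. **Probe.** In each of the next $\lceil L^5\rceil$ steps, toss a fresh coin with heads probability $L^{-3}$. If it lands heads and the latest rewards spell the trigger of $\hat\mu$, pull an arm $a\ne\hat a$ whose quota is unfilled, if there is one. Call this pull a *probe*. Otherwise pull $\hat a$.
3. **Verify.** Check that Phase 2 filled every quota. Using the first $\kappa_a$ Phase 2 samples of each arm $a$, check that the likelihood ratio of $\hat\mu$ to $\nu$ is at least $T$ for every $\nu\in\Theta$ with $a^*(\nu)\ne\hat a$. If all checks pass, pull $\hat a$ forever. Otherwise start UCB1 afresh.

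**Lemma C.** Under each $\mu\in\Theta$, the guess is correct and the checks pass with probability $1-o(1)$. Probes made under a correct guess have total gap at most $(1+\delta)\lambda(\mu)L+O(1)$. All other pulls in the first $T$ steps have expected regret $o(L)$.

*Proof.* The bound on probes follows from the quotas. Phase 1 costs $O(\sqrt L)$. By Hoeffding's inequality, the guess is wrong with probability $e^{-\Omega(\sqrt L)}$. So Phase 2 under a wrong guess contributes $o(1)$.

Draw each arm's Phase 2 samples in advance, independently of the guess. If $\hat a\ne a^*(\mu)$, the likelihood ratio of $\hat\mu$ to $\mu$ has mean 1. By Markov's inequality, the algorithm commits to a wrong arm with probability at most $1/T$. This costs $O(1)$.

Suppose the guess is correct. Split Phase 2 into blocks one step longer than the trigger. All means lie in $(0,1)$, so each block has conditional probability $\Omega(L^{-3})$ of showing the trigger followed by heads. With probability $1-o(1)$ this happens $\Omega(L^2)$ times, which fills the probe quotas. The quota of $\hat a$ is filled because there are only $O(L)$ probes.

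Against a confusing $\nu$, the log-likelihood ratio has mean at least $(1+\delta)L$ and variance $O(L)$. Against any other tested $\nu$, it has mean $\Omega(L^2)$ and variance $O(L^2)$. By Chebyshev's inequality, all checks pass with probability $1-o(1)$. So UCB1 is used with probability $o(1)$ and contributes $o(L)$. ∎

### 4.5 The challenger against $B$

Let $A^*$ be firm 1 and $B$ be firm 2.

**Lemma D.** For fixed $\delta$ and each $\mu\in\Theta$,
$$W_1\le\big(\omega^*_\mu+(1+C)\delta\big)(1+\delta)\lambda(\mu)L+o(L),\qquad W_2\ge(\omega^*_\mu-C\delta)\,R_B(n_0;\mu)-o(L).$$

*Proof of the first bound.* By Lemma C, only probes under a correct guess matter. Put $\ell'=k+\text{length}(u_\mu)$. For such a probe at visit $n$, Lemma B applies with $m=n-\ell'$ and $u=u_\mu$. This gives the stated main term, plus at most
$$C\sum_n\Pr[\text{visit }n\text{ is a probe, and }B\text{ errs between visits }n-\ell'\text{ and }n].$$
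The coin at visit $n$ is independent of the past, and each error of $B$ lies in at most $\ell'$ of these intervals. So the sum is at most $\ell'L^{-3}$ times the expected number of errors of $B$ before Phase 2 ends.

Phase 2 ends before round $n_0$, except with probability $e^{-\Omega(T)}$, and $B$ errs at most $T$ times in all. By (7), that expected number is $O(L)$. The extra term is therefore $o(1)$.

*Proof of the second bound.* Visits and $\mathcal T$ now refer to $B$. Let $d_n$ be the gap of its $n$-th pull. Let $m(n)$ be the largest $m\ge1$ with $m+k\le n$ and $w_{m+1}=\dots=w_{m+k}=\mathbf 0$. Both are determined by $\mathcal T$.

Let $E_n$ be the event that $m(n)$ is undefined or that $A^*$ errs between visits $m(n)$ and $n$. Firm 2 serves at least $n_0$ users, except with probability $e^{-\Omega(T)}$. So Lemma B and $\omega^*_\mu\le C$ give
$$W_2\ge(\omega^*_\mu-C\delta)R_B(n_0;\mu)-C\,\mathbb E\sum_{n\le n_0}d_n\mathbb 1_{E_n}-o(1).$$
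We show that the last expectation is $o(L)$. By the Reset Lemma, from any stopping time, the wait until $B$ receives $M+k$ new consecutive zeros has an exponential tail. At every visit $n$ after such a run, visit $m(n)$ is later than that stopping time. The following four cases cover $E_n$.

1. *The challenger guesses wrongly or fails a check.* This has probability $o(1)$ and is independent of $\mathcal T$. By (7), it contributes $o(L)$.
2. *The index $m(n)$ is undefined, or visit $m(n)$ precedes the end of Phase 1.* Phase 1 takes $O(\sqrt L)$ rounds in expectation. By the observation above, the expected number of such $n$ is $O(\sqrt L)$.
3. *More than $L^2$ rounds separate visits $m(n)$ and $n$.* Apply the observation at each visit $m\le n_0$. This case occurs for some $n\le n_0$ with probability at most $Te^{-\Omega(L^2)}$, so it contributes $o(1)$.
4. *None of the above.* Then the challenger's error is a probe. So one of the first $\lceil L^2\rceil$ coins it tosses after visit $m(n)$ lands heads. Given $\mathcal T$, this has probability $O(1/L)$. By (7), it contributes $O(1)$. ∎

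### 4.6 Conclusion

The game is symmetric and constant-sum, so $N_1(A^*,B)\le N_1(A,B)=T/2$. Average (8) over the prior and apply Lemma D and (7). Letting $T\to\infty$ and then $\delta\to0$ gives
$$\limsup_{T\to\infty}\ \sum_{\mu\in\Theta}\mathcal P(\mu)\,\omega^*_\mu\Big(\frac{R_B(n_0;\mu)}{L}-\lambda(\mu)\Big)\le0 .$$
By Lemma A, each bracket is at least $-o(1)$. All the weights are positive, so
$$R_B(n_0;\mu)=(\lambda(\mu)+o(1))L\qquad(\mu\in\Theta).\tag{9}$$

It remains to bound the regret of $B$ after its first $n_0$ users. Lemma A also applies at $n_0/2$. By (9), the regret of $B$ in steps $n_0/2+1,\dots,n_0$ is therefore $o(L)$.

Let $B'$ follow $B$ for $n_0$ steps, choose one of the steps $n_0/2+1,\dots,n_0$ uniformly at random, and repeat that step's arm forever. Its regret after step $n_0$ is at most $(2T/n_0)\cdot o(L)=o(L)$.

Apply (1) to firm 2 against $A$. The terms from its first $n_0$ users are the same for $B$ and $B'$. Since $B$ is a best response, (2) gives, on average over the prior,
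$$c\,\big(\text{market regret of }B\text{ after its first }n_0\text{ users}-4M\big)\le C\cdot o(L).$$
So this regret is $o(L)$ on every instance in $\Theta$. With (6) and (9), we obtain $\mathrm{Reg}_2(A,B;\mu)=(\lambda(\mu)+o(1))L$.

Lemmas A and C, with $\delta\to0$, give the formula for $\mathrm{OPT}(T)$. Finally, a regret-minimizing pair does at least as well as an equilibrium, so its regret is $O(L)$. Applying (6) and Lemma A to each of its algorithms gives the matching lower bound $(2\bar\lambda-o(1))L$. ∎

## 5. Proof of Theorem 4

**(a)** Here $\gamma=1/2$ and $\eta=1/4$, so $C/c=8M\cdot8^{6M}$. If $M\le(\log T)/25$, then $8^{6M}\le T^{0.4991}$. Corollary 2 and $\mathrm{OPT}(T)=O(\log T)$ give the first claim.

Let $M\ge11\log T$. Consider an auxiliary game in which the first firm to obtain a reward 1 gets all remaining users. It has an equilibrium. Modify both equilibrium algorithms to pull arm 1 forever after their first success. This changes no auxiliary payoff, so they remain an equilibrium.

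For any pair of algorithms, the real and auxiliary games agree unless the winner later has $M$ consecutive failures. This has probability at most $T(3/4)^M\le T^{-2}$. Payoffs thus differ by at most $1/T$, and our pair is a $(2/T)$-equilibrium of the real game.

When $\mu_2=3/4$, each firm pulls arm 2 at most $4/3$ times in expectation. So the regret is at least $q(T-3)/4$.

**(b)** Take each firm's payoff to be its users minus its rival's users. This is a finite zero-sum game of perfect information, with rewards drawn according to the common posterior. Whenever both windows are zero, the continuation game is symmetric and has value 0.

At most one window is ever nonzero. A chosen firm therefore keeps all further users until its window is zero or the game ends. Call the number of these further users its *streak*. In a Nash equilibrium of such a game, every move made with positive probability attains the value of its subgame. So each such move maximizes the expected streak.

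Suppose arm 2 has never been pulled and at least $M$ further users remain. The posterior is still $\mathcal P_q$. Let $\ell_b$ be the expected streak if the current reward is $b$ and all later pulls are of arm 1.

The streak is monotone in the rewards. If the next $M-1$ rewards are zero, it is at least $M$ for $b=1$ and at most $M-1$ for $b=0$. Hence $\ell_1-\ell_0\ge2^{1-M}$.

Always pulling arm 1 yields $\ell=(\ell_0+\ell_1)/2$. Consider any policy that pulls arm 2 now.

- If $\mu_2=1/4$, it yields at most $\frac14\ell_1+\frac34\ell_0\le\ell-2^{-M-1}$.
- If $\mu_2=3/4$, it yields at most $M4^M$, because each block of $M$ rewards is all zero with probability at least $4^{-M}$.

Our assumption gives $qM4^M<(1-q)2^{-M-1}$, so pulling arm 2 is strictly worse. Thus arm 2 is never pulled in the first $T-M$ rounds. ∎

## 6. Users who know their exact expected rewards

[MSW] propose an idealized model with signals and describe its analysis as "very challenging." Each user learns her exact expected reward from each firm, and the firms do not see these signals.

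We formalize it as follows. Let $x^i_t\in[0,1]$ be the expected gap of firm $i$'s next pull, given $\mu$, its algorithm and its history before round $t$. The user picks firm 1 with probability $g(x^2_t-x^1_t)$, where $g$ is nondecreasing and $g(z)+g(-z)=1$.

Firms may use lotteries over algorithms. The result below also holds if the lotteries are restricted to deterministic algorithms, in which case the game is finite and equilibria exist.

**Theorem 5.** In this model, every Nash equilibrium satisfies the following.

(a) Under SoftMax, regret is $O(\mathrm{OPT}(T))$, with a constant depending only on $g$. As in [MSW], SoftMax means that $g$ is bounded away from 0 and 1, and that $g'$ lies between two positive constants near 0.

(b) Under HardMax&Random, regret is $o(T)$ for every prior and $O(\log T)$ for every finitely supported prior.

(c) Under HardMax with prior $\mathcal P_q$, regret is $qT/4$.

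*Proof.* Put $\varphi(z)=z$ in case (a), and $\varphi(z)=\mathbb 1\{z>0\}$ in case (b). There are constants $\epsilon_0,c_0,c_1>0$ with $\epsilon_0\le g\le1-\epsilon_0$ and
$$c_0\varphi(z)\le g(z)-\tfrac12\le c_1\varphi(z)\qquad(0\le z\le1).$$
The function $\varphi$ is monotone and subadditive. Treating $x'\ge x$ and $x'<x$ separately gives
$$g(x'-x)-\tfrac12\ge c_0\varphi(x')-(c_0+c_1)\varphi(x).\tag{10}$$
Let $\Phi_i=\mathbb E\sum_{t:\,i_t=i}\varphi(x^i_t)$. Then
$$\mathrm{Reg}_i\le\Phi_i\le\mathbb E\sum_t\varphi(x^i_t)\le\Phi_i/\epsilon_0 .$$
Let $A^*$ be a deterministic algorithm minimizing $\mathbb E\sum_{n\le T}\varphi(\Delta_{a_n})$ when run alone, and let $\Phi^*$ be the minimum. For an equilibrium $(A,B)$ we have $N_1(A^*,B)\le T/2$. Summing (10) gives
$$\Phi_2(A^*,B)\le\frac{c_0+c_1}{c_0\epsilon_0}\,\Phi^* .$$

We transfer this bound to equilibrium play. Couple the markets $(O,B)$ and $(A',B)$, for any $A'$, using the same trajectory of $B$ and the same uniform variable for each user's choice. Whenever $B$ has served equally many users in both markets, it is weakly less likely to be chosen against $O$. So its count against $O$ never exceeds its count against $A'$.

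Taking $A'=A^*$ gives $\Phi_2(O,B)\le\Phi_2(A^*,B)$. Taking $A'=A$, and using $\varphi\le1$ and $N_2(A,B)=T/2$, gives
$$\Phi_2(A,B)\le\Phi_2(O,B)+\big(T/2-N_2(O,B)\big)\le(1+c_1/\epsilon_0)\,\Phi_2(O,B).$$
The same argument applies to firm 1, so equilibrium regret is $O(\Phi^*)$.

In case (a), $\Phi^*=\mathrm{OPT}(T)$. In case (b), $\Phi^*$ is at most the expected number of suboptimal pulls of UCB1. This is $O(\log T)$ on each instance, and $o(T)$ under any prior by dominated convergence.

For (c), let $S$ always pull arm 1. Play it against an equilibrium strategy $B$. Let $\tau$ be the first round in which $B$, if chosen, would pull arm 2 with positive probability. Before $\tau$, users split evenly and play is independent of $\mu$. If $\mu_2=1/4$, then $B$ gets no user from round $\tau$ on. Hence
$$T/2\le N_2(S,B)\le T/2-(\tfrac12-q)\,\mathbb E(T+1-\tau)^+ .$$
So $\tau>T$ almost surely. Every history of fewer than $T$ pulls of arm 1 is reached with positive probability, so $B$ never pulls arm 2. The same holds for firm 1. ∎

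Under HardMax, then, noisy ratings sustain learning where exact information about quality does not.

## 7. Scope

The results concern two firms and binary rewards. Users in the reputation model follow a score-based rule, as in [ALSW, AMSW], and do not compute posteriors from the ratings. Theorem 3 fixes $M$ and lets $T\to\infty$.

I have not proved the sharp constant for continuous priors, where Corollary 2 gives a constant factor. It also remains open whether that factor can be made polynomial in $M$ for equilibria under HardMax&Random.

## References

- **[AB]** J.-Y. Audibert, S. Bubeck. Minimax policies for adversarial and stochastic bandits. COLT 2009.
- **[ACF]** P. Auer, N. Cesa-Bianchi, P. Fischer. Finite-time analysis of the multiarmed bandit problem. *Machine Learning* 47, 2002.
- **[ALSW]** G. Aridor, K. Liu, A. Slivkins, Z. S. Wu. The perils of exploration under competition: a computational modeling approach. EC 2019. arXiv:1902.05590.
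- **[AMSW]** G. Aridor, Y. Mansour, A. Slivkins, Z. S. Wu. Competing bandits: the perils of exploration under competition. *ACM Transactions on Economics and Computation*, 2025. arXiv:2007.10144.
- **[ATA]** R. Agrawal, D. Teneketzis, V. Anantharam. Asymptotically efficient adaptive allocation schemes for controlled i.i.d. processes: finite parameter space. *IEEE Transactions on Automatic Control* 34, 1989.
- **[BDL]** J. Baek, A. Dinev, T. Lykouris. Social learning with bounded rationality: negative reviews persist under Newest First. arXiv:2406.06929.
- **[BP]** S. Brânzei, Y. Peres. Multiplayer bandit learning, from competition to cooperation. arXiv:1908.01135.
- **[CMNS]** H. H. Cao, L. Ma, Z. E. Ning, B. Sun. How does competition affect exploration vs. exploitation? A tale of two recommendation algorithms. *Management Science*, doi:10.1287/mnsc.2023.4722.
- **[GL]** T. L. Graves, T. L. Lai. Asymptotically efficient adaptive choice of control laws in controlled Markov chains. *SIAM Journal on Control and Optimization* 35, 1997.
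- **[JJH]** M. Jagadeesan, M. I. Jordan, N. Haghtalab. Competition, alignment, and equilibria in digital marketplaces. arXiv:2208.14423.
- **[KL]** S. Kakade, J. Langford. Approximately optimal approximate reinforcement learning. ICML 2002.
- **[LR]** T. L. Lai, H. Robbins. Asymptotically efficient adaptive allocation rules. *Advances in Applied Mathematics* 6, 1985.
- **[LS]** T. Lattimore, C. Szepesvári. *Bandit Algorithms*. Cambridge University Press, 2020.
- **[MSW]** Y. Mansour, A. Slivkins, Z. S. Wu. Competing bandits: learning under competition. ITCS 2018. arXiv:1702.08533.
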